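\documentclass[final,3p]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ve}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\fin}{\hfill Q.E.D.\par\vspace{.1in}}

\begin{document}

\title{Infinitely many embedded minimal Legendrian spheres in large odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every sufficiently large odd $n$, we construct infinitely many pairwise non-isometric minimal Legendrian embeddings of $\Sp^n$ into the unit sphere $\Sp^{2n+1}$. Their number grows at least exponentially with the volume, and all of them satisfy $|{\bf B}|^2\leq Cn$ with an absolute constant $C$. They give special Lagrangian cones of arbitrarily large density which are ambient bi-Lipschitz equivalent to a plane.
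\end{abstract}

\maketitle

\section{Introduction}

\noindent Minimal Legendrian submanifolds of the unit sphere are the links of special Lagrangian cones, which model the isolated singularities of special Lagrangian submanifolds (\cite{HL,Has,J}). They also project to minimal Lagrangian submanifolds of $\mathbb{CP}^n$. The simplest one is the totally geodesic sphere, and a basic problem is to decide which properties single it out.

\vspace{.1in}

Recall that an immersion $F:M^n\to\Sp^{2n+1}\subset\C^{n+1}$ is {\it Legendrian} if $JF$ is normal to it. We write ${\bf B}$ for its second fundamental form and ${\bf H}$ for the trace of ${\bf B}$. Following the work of Li-Wang (\cite{LW}) on Lagrangian submanifolds, Sun-Sun (\cite{SS}) found pinching conditions which force $M$ to be a sphere. For instance, a closed simply connected $M$ with $n\geq5$ and $|{\bf B}|^2<6+\frac{9}{3n+2}|{\bf H}|^2$ is homeomorphic to $\Sp^n$. In the minimal case, two recent results have constants that grow linearly with $n$.

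\begin{theorem}[\cite{LSY,CS}]\label{thm-pinch}
Let $M^n$, $n\geq4$, be a closed simply connected minimal Legendrian submanifold of $\Sp^{2n+1}$. If $|{\bf B}|^2\leq\frac{(n-1)(n+2)}{n}$, then $M$ is totally geodesic. If $|{\bf B}|^2<\frac{3(n^2-4)}{2n}$, then $M$ is homeomorphic to $\Sp^n$.
\end{theorem}

These theorems lead from geometry to topology. For surfaces one can also go back.

\begin{theorem}[\cite{Y}, see also \cite{Has}]\label{thm-Yau}
Every minimal Legendrian immersion of $\Sp^2$ into $\Sp^5$ is totally geodesic.
\end{theorem}

This raises the Legendrian analogue of Chern's spherical Bernstein problem: must an embedded minimal Legendrian sphere be totally geodesic? If not, are there only finitely many such spheres, or is their volume at least bounded? For hypersurfaces, non-equatorial embedded minimal spheres were constructed by Hsiang (\cite{Hs}) in several low dimensions and by Tomter (\cite{To}) in even-dimensional spheres.

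Much less is known in the Legendrian case. The minimal $3$-sphere of Chen-Dillen-Verstraelen-Vrancken (\cite{CDVV}) is not totally geodesic, but its Legendrian lift covers a lens space. The constructions in \cite{CLU,Has,HK1,HK2} give many other topological types, such as tori, surfaces of higher genus and products with a circle. The only nontrivial embedded sphere that we know of in the literature is the link of a cone recently discovered by Bhattacharya-Orriols-Skorobogatova.

\begin{theorem}[\cite{BOS}]\label{thm-BOS}
There is a non-flat special Lagrangian cone in $\C^5$ which is smooth away from the origin and is a graph over $\R^5$.
\end{theorem}

Their construction uses Cartan's isoparametric foliation with three principal curvatures. Foliations of that kind exist in only four dimensions. Our main result answers all three questions above negatively in every large odd dimension.

\vspace{.1in}

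\noindent\textbf{Theorem A:} {\it There are absolute constants $n_0$ and $C$ with the following property. For every odd $n\geq n_0$ and every integer $j\geq1$, there are at least $2^j$ pairwise non-isometric embedded minimal Legendrian submanifolds $M\subset\Sp^{2n+1}$ which are diffeomorphic to $\Sp^n$ and satisfy
\begin{equation}\label{e-A}
|{\bf B}|^2\leq Cn,\qquad \left|\frac{\Vol(M)}{\Vol(\Sp^n)}-jn\right|\leq Cj\sqrt n .
\end{equation}
None of them is homogeneous. In particular, none is totally geodesic.}

\vspace{.1in}

Thus the linear order of the rigidity constant in Theorem \ref{thm-pinch} is optimal even among embedded spheres. When that constant is multiplied by a fixed factor, uniqueness gives way to infinitely many examples with no bound on the volume.

\begin{corollary}\label{cor-Sasaki}
For every odd $n\geq n_0$ and every $c>-3$, the complete simply connected Sasaki space form $N^{2n+1}(c)$ contains infinitely many pairwise non-isometric embedded minimal Legendrian spheres.
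\end{corollary}

For Lagrangian submanifolds, we obtain the following two results.

\vspace{.1in}

\noindent\textbf{Theorem B:} {\it For every odd $n\geq n_0$, there are minimal Lagrangian immersions of $\mathbb{RP}^n$ into $\mathbb{CP}^n(4)$ with $|{\bf B}|^2\leq Cn$ and arbitrarily large volume.}

\vspace{.1in}

\noindent\textbf{Theorem C:} {\it For every odd $n\geq n_0$, there are special Lagrangian cones in $\C^{n+1}$, smooth and embedded away from the origin, which have arbitrarily large density at the origin and are mapped onto $\R^{n+1}$ by bi-Lipschitz homeomorphisms of $\C^{n+1}$.}

\vspace{.1in}

So the embedded topological type of an isolated special Lagrangian singularity does not bound its density, even when that type is trivial. By contrast, a complex cone which is a topological manifold is linear (\cite{P}).

\begin{remark}
We do not compute $n_0$. Our method says nothing about even dimensions or about odd $n<n_0$. We do not claim that the cones of Theorem C are graphs.
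\end{remark}

Our spheres are invariant under $O(2)\times O(k)$, where $n=2k-1$. Reducing such a problem to geodesics of a singular surface is the method of Hsiang-Lawson (\cite{HsL}). Symmetry reductions for special Lagrangian cones appear in \cite{HL,Has,J,CLU,BOS}, and the same group is used in \cite{To}. We need geodesics joining two singular points of different types, and we find them by treating $k$ as a large parameter. The surface then consists of long channels joined at junctions. A geodesic oscillates along a channel with almost constant normalized amplitude $R$, and it acquires a phase shift of order $R^2\log k$. We show that the amplitudes on the two sides of a junction can be adjusted independently. The large phase shift then lets us join any number of pieces by a degree argument. This last step is in the spirit of the anti-integrable limit of Aubry-Abramovici (\cite{AA}).

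\vspace{.1in}

Section 2 reduces the problem to geodesics. Section 3 contains the estimates for channels and junctions. Section 4 proves Theorem A and Corollary \ref{cor-Sasaki}, and Section 5 proves Theorems B and C.

\section{Preliminaries}

Throughout the paper,
\[
k\geq4,\qquad n=2k-1,\qquad \ve=k^{-1/2},\qquad L=\pi/\ve .
\]
On the plane with coordinate $\zeta=x+iy$, consider the length element $\rho_\ve|d\zeta|$, where
\[
\rho_\ve=\frac{|\sin\ve\zeta|}{\ve\cosh^k\ve y}.
\]
Equivalently, $\rho_\ve^2=(a^2+b^2)E$ with
\[
a(x)=\frac{\sin\ve x}{\ve},\qquad b(y)=\frac{\sinh\ve y}{\ve},\qquad E(y)=(\cosh\ve y)^{-2/\ve^2}.
\]
This metric is singular at the points of $L\Z$. It is invariant under $x\mapsto x+L$, $x\mapsto-x$ and $y\mapsto-y$. The functions $a,b,E$ extend smoothly to $\ve=0$, where $L=\infty$ and
\[
\rho_0^2=(x^2+y^2)e^{-y^2}.
\]

We drop the subscript when no confusion arises, and we use three forms of the geodesic equation. Let $s$ be the Euclidean arc length and put $p+iq=\rho\,d\zeta/ds$. The first form is $dp/ds=\rho_x$, $dq/ds=\rho_y$. It gives
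\begin{equation}\label{e-pq}
d(p^2)=(\rho^2)_x\,dx,\qquad d(q^2)=(\rho^2)_y\,dy,\qquad p^2+q^2=\rho^2 .
\end{equation}
Note that $p$ is strictly increasing while $0<x<L/2$. The second form is
\begin{equation}\label{e-angle}
d\arg\Big(\frac{\sin\ve\zeta}{\ve}\,\frac{d\zeta}{ds}\Big)=-\frac{\tanh\ve y}{\ve}\,dx .
\end{equation}
The third, for a graph $y=y(x)$, is
\begin{equation}\label{e-graph}
\frac{y''}{1+y'^2}=-\frac{\tanh\ve y}{\ve}+\frac{b\cosh\ve y-aa'y'}{a^2+b^2}.
\end{equation}

We first describe the geodesics that leave a singular point.

\begin{lemma}\label{lem-ray}
Let $m\geq1$, and let $H$ be a smooth function near $0\in\C$ with $H(-w)=H(w)$, possibly depending smoothly on a parameter. For each $\beta\in\R$, the metric $|w|^me^{H}|dw|$ has a distinguished geodesic $w=\varrho e^{i\tilde\beta(\varrho)}$, $0<\varrho<\varrho_0$, where $\tilde\beta$ is smooth and even and $\tilde\beta(0)=\beta$. The function $\tilde\beta$ depends continuously in $C^1$ on $\beta$ and on the parameter. It is constant if the half-line $\arg w=\beta$ is a geodesic.
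\end{lemma}

\pf Write $w=\varrho e^{i\tilde\beta}$, and let $\tilde\beta+\delta$ be the direction of the curve. After multiplying the Euclidean unit speed by $\varrho$, the geodesic equation becomes
\[
\dot\varrho=\varrho\cos\delta,\qquad \dot{\tilde\beta}=\sin\delta,\qquad
\dot\delta=-(m+1)\sin\delta+\varrho\,dH_{\varrho e^{i\tilde\beta}}\big(ie^{i(\tilde\beta+\delta)}\big).
\]
The last term is even in $\varrho$ and is $O(\varrho^2)$. Hence the system is invariant under $\varrho\mapsto-\varrho$. The points $(0,\beta,0)$ form a normally hyperbolic circle of equilibria, with eigenvalues $1,0,-(m+1)$. By the unstable manifold theorem (\cite{HPS}), each of them has a unique smooth unstable curve. This curve is tangent to the $\varrho$-axis and has the stated continuous dependence. Uniqueness gives the evenness and the last assertion.
\fin

We call the maximal extension of this geodesic the {\it ray} with angle $\beta$. The lemma applies at $\zeta=0$ with $m=1$ and parameter $\ve\geq0$. For $\ve>0$ it also applies at $y=+\infty$. Indeed, in the coordinate $w=e^{i\ve\zeta}$ our metric is a constant multiple of
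\[
|w|^{k-2}|1-w^2|(1+|w|^2)^{-k}|dw| .
\]
A {\it connection} is a geodesic of $\rho_\ve|d\zeta|$ in $\C\setminus L\Z$ which is a ray from $0$ and whose reverse is a ray from $y=+\infty$. The positive imaginary axis is a connection, with angle $\pi/2$ at $0$ and with length $k/(k-1)$.

\vspace{.1in}

To a connection we associate the curve in $\Sp^3\subset\C^2$ given by
\begin{equation}\label{e-z}
z=(z_1,z_2)=\frac{e^{i\alpha}}{\sqrt{2\cosh\ve y}}\big(e^{-i\ve\zeta/2},e^{i\ve\zeta/2}\big),\qquad d\alpha=\frac\ve2\tanh(\ve y)\,dx .
\end{equation}
It is horizontal, that is, $\bar z_1dz_1+\bar z_2dz_2=0$. Its arc length $t\in[0,T]$ satisfies $dt=\ve|d\zeta|/(2\cosh\ve y)$. By Lemma \ref{lem-ray} and the uniqueness of horizontal lifts, $z$ extends smoothly past both endpoints, with
\begin{equation}\label{e-parity}
z_1(-t)=z_2(t),\qquad z_1(T+t)=z_1(T-t),\qquad z_2(T+t)=-z_2(T-t).
\end{equation}
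Put $P(z)=(z_1z_2)^{k-2}(z_1^2-z_2^2)$. Then $P(z(t))\neq0$ for $0<t<T$, and
\begin{equation}\label{e-form}
P(z)\,(z_1dz_2-z_2dz_1)=2^{1-k}\ve\,e^{2ik\alpha}\,\frac{\sin\ve\zeta}{\cosh^k\ve y}\,d\zeta .
\end{equation}
By (\ref{e-angle}), the argument of (\ref{e-form}) is constant along the curve. We choose $\alpha(0)$ so that this constant is zero.

Identify $\R^{n+1}$ and $\C^{n+1}$ with the real and complex $2\times k$ matrices. Each $X\in\Sp^n$ has a singular value decomposition
\[
X=\cos\theta\;e_1\otimes e_1'+\sin\theta\;e_2\otimes e_2',\qquad 0\leq\theta\leq\pi/4,
\]
with orthonormal pairs $e_1,e_2\in\R^2$ and $e_1',e_2'\in\R^k$. Define
\begin{equation}\label{e-F}
F(X)=z_1(t)\,e_1\otimes e_1'+z_2(t)\,e_2\otimes e_2',\qquad t=T(1-4\theta/\pi).
\end{equation}

\begin{proposition}\label{prop-embed}
For every connection $\gamma$, the map $F:\Sp^n\to\Sp^{2n+1}$ is a smooth $O(2)\times O(k)$-equivariant minimal Legendrian embedding. Its image $M$ satisfies
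\begin{equation}\label{e-vol}
\frac{\Vol(M)}{\Vol(\Sp^n)}=\frac{k-1}{k}\int_\gamma\rho_\ve|d\zeta| .
\end{equation}
\end{proposition}

\pf {\it Smoothness.} We have $F(X)=c_1X+c_2(2XX^{\top}-\mathrm{Id})X$, where
\[
c_1=\frac12\Big(\frac{z_1}{\cos\theta}+\frac{z_2}{\sin\theta}\Big),\qquad
c_2=\frac1{2\cos2\theta}\Big(\frac{z_1}{\cos\theta}-\frac{z_2}{\sin\theta}\Big).
\]
By (\ref{e-parity}), both coefficients are smooth in $\theta$ and even about $0$ and about $\pi/4$. By Whitney's theorem on even functions, they are smooth functions of $\cos4\theta=1-8\det(XX^\top)$. So $F$ is well defined, smooth and equivariant.

{\it Minimality.} Let $E_{il}$ be the matrix units, and identify $z$ with $z_1E_{11}+z_2E_{22}$. For $0<t<T$, the tangent space of $M$ at $z(t)$ is spanned by
\begin{equation}\label{e-frame}
z',\quad (z_1+z_2)(E_{12}-E_{21}),\quad (z_1-z_2)(E_{12}+E_{21}),\quad z_1E_{1l},\quad z_2E_{2l}\quad(3\leq l\leq k).
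\end{equation}
These vectors and $z$ are mutually orthogonal for the Hermitian product. The singular values of $dF$ are
\[
\frac{4T}{\pi},\qquad \frac{|z_1\pm z_2|}{\cos\theta\pm\sin\theta},\qquad \frac{|z_1|}{\cos\theta},\qquad \frac{|z_2|}{\sin\theta}.
\]
The only zeros of the numerators are the simple zeros of $z_1-z_2$ at $t=0$ and of $z_2$ at $t=T$. Hence the singular values have a positive lower bound, and by continuity $F$ is a Legendrian immersion on all of $\Sp^n$. The complex determinant of $z$ and the vectors (\ref{e-frame}) is a real constant times $P(z)(z_1z_2'-z_2z_1')$, which is real. So the cone over $M$ is special Lagrangian, and $M$ is minimal (\cite{HL}).

The level set $\{t=\mathrm{const}\}$ has volume $c_k|P(z(t))|$, where $c_k$ depends only on $k$. By (\ref{e-form}), $\Vol(M)$ is therefore proportional to the length of $\gamma$. The imaginary axis gives the totally geodesic sphere, and (\ref{e-vol}) follows.

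{\it Injectivity.} Suppose $F(X)=F(\hat X)$, with parameters $t$ and $\hat t$. The eigenvalues of $FF^\top$ are $z_1^2$ and $z_2^2$. Thus $z(\hat t)=g\,z(t)$ for a signed permutation $g$. The conditions $z_1^2=z_2^2$ and $z_1z_2=0$ characterize the two endpoints, so $t=\hat t$ if either parameter is an endpoint.

Otherwise, observe that $z|_{(0,T)}$ is a maximal integral curve of the smooth vector field
\[
V(z)=\frac{\overline{P(z)}}{|P(z)|}\,(-\bar z_2,\bar z_1)\qquad\text{on }\Sp^3\setminus\{P=0\},
\]
and that $g_*V=\pm V$. Hence $z(\hat t\pm\tau)=g\,z(t+\tau)$, and both sides have the same maximal interval. The minus sign would give $z(T)=g\,z(0)$, which is impossible. The plus sign gives $\hat t=t$.

Finally, $F$ is injective on each level set. For $t=0$ and $t=T$ it is a constant multiple of $X$. For $0<t<T$, the eigenlines of $FF^\top$ determine $\pm e_i$, and then $e_i'=F^\top e_i/z_i$ determines $X$.
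\fin

\begin{proposition}\label{prop-distinct}
Suppose that the angle $\beta$ of a connection at $0$ lies in $(0,\pi/2)$. Then $M$ is not homogeneous, and the isometry class of $M$ determines $\beta$.
\end{proposition}

\pf Put $f_\pm=|z_1\pm z_2|/\sqrt2$. Then $f_+=\cos D$ and $f_-=\sin D$, where $D(t)$ is the distance from $[1:1]$ to $[z(t)]$ in $\mathbb{CP}^1(4)$. The function $(z_1-z_2)/(z_1+z_2)$ is odd in $t$ and has a simple zero at $0$. So the curve makes an angle $O(t^2)$ with the radial direction, and $D=t+O(t^5)$.

The matrices in $M$ whose last $k-2$ columns vanish form the fixed set of an isometry, which is totally geodesic. For $0<t<T$, its metric is $dt^2+f_+^2d\theta_+^2+f_-^2d\theta_-^2$ in suitable angular coordinates. Hence $M$ contains a totally geodesic surface with metric $dt^2+f_+^2d\theta_+^2$.

Suppose that $M$ is homogeneous. The tangential parts of its Killing fields are Killing fields of this surface and span its tangent planes. So the Gauss curvature $-f_+''/f_+$ is constant. The expansion at $t=0$ then gives $f_+=\cos t$. Since $f_+>0$ and $f_+(T)=1/\sqrt2$, we get $T=\pi/4$. Thus $[z]$ is the shortest arc from $[1:1]$ to $[1:0]$, which has $\beta=\pi/2$. This is a contradiction.

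The level sets of $t$ are the orbits of $SO(2)\times SO(k)$. If an orbit of the identity component of the isometry group of $M$ met two of them, it would contain an open set and would equal $M$. So the orbits of that group are exactly the level sets, and an isometry between two such submanifolds maps level sets to level sets. The singular levels $t=0$ and $t=T$ have different dimensions, namely $2k-3$ and $k$. Moreover, $t$ is the distance from the first of them. Therefore the volume of the level set, as a function of $t$, is an isometry invariant. Since $\ve y=2t\sin\beta+O(t^3)$, this volume is
\[
c_k\,2f_+f_-\,(2\cosh\ve y)^{2-k}=2^{2-k}c_k\sin(2t)\,\big(1-2(k-2)t^2\sin^2\beta+O(t^4)\big).
\]
It determines $\beta$.
\fin

\begin{lemma}\label{lem-B}
Put $\psi=\ve x$ and $\kappa_\pm=(\arg(z_1\pm z_2))'$, where primes denote $d/dt$. For $0<t<T$ and an absolute constant $C$,
\[
|{\bf B}|^2\leq C\big(k+\kappa_+^2+\kappa_-^2+k\psi'^2+k^2\psi'^2\tanh^2\ve y\big).
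\]
\end{lemma}

\pf Normalize (\ref{e-frame}) to an orthonormal frame $U_0,U_+,U_-,U_{1l},U_{2l}$. The cubic form $\sigma(U,V,W)=\langle{\bf B}(U,V),JW\rangle$ is symmetric, and $|\sigma|=|{\bf B}|$. Differentiating the frame in $t$ shows that $\sigma(U_0,\cdot,\cdot)$ is diagonal. Its entries on $U_\pm$ are $\kappa_\pm$. Its entries on $U_{1l}$ and $U_{2l}$ are
\[
(\arg z_1)'=\tfrac12(\tanh\ve y-1)\psi',\qquad(\arg z_2)'=\tfrac12(\tanh\ve y+1)\psi'.
\]
Minimality gives $\sigma(U_0,U_0,U_0)=-\kappa_+-\kappa_--(k-2)\psi'\tanh\ve y$.

The point $z$ is fixed by changing the sign of any column $l\geq3$. It is also fixed by changing the signs of the second row and the second column together. By invariance, the only other components of $\sigma$ that can be nonzero are $\sigma(U_\pm,U_{1l},U_{2l})$. Put $\Omega=E_{12}-E_{21}$, regarded as a square matrix of the appropriate size. At $z$, the Killing field $Z\mapsto\Omega Z\pm Z\Omega$ is parallel to $U_\pm$ and has length $\sqrt2|z_1\pm z_2|$. As a linear map, it sends $E_{1l}$ to $-E_{2l}$. Since $\arg(z_2/z_1)=\psi$, we obtain
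\[
|\sigma(U_\pm,U_{1l},U_{2l})|=\frac{|\sin\psi|}{\sqrt2\,|z_1\pm z_2|}\leq1 .
\]
The inequality follows from
\begin{equation}\label{e-pm}
|z_1\pm z_2|^2=1\pm\frac{\cos\ve x}{\cosh\ve y}\geq1-|\cos\psi|\geq\frac12\sin^2\psi .
\end{equation}
Summing the squares of all the components proves the lemma.
\fin

\section{Some estimates for geodesics}

We begin with the channel $2\leq x\leq L/2$. For a solution of (\ref{e-graph}), set
\[
v=\sqrt a\,y,\qquad v-iv'=re^{i\varphi}.
\]
If $r$ vanishes at one point, then $y\equiv0$.

\begin{lemma}\label{lem-channel}
There are absolute constants $x_0\geq2$ and $C$ such that the following holds whenever $\ve\geq0$ and $L/2>x_0$. Every solution of (\ref{e-graph}) with $0<r(x_0)\leq1$ exists for $x_0\leq x\leq L/2$ and satisfies $\frac12r(x_0)\leq r\leq2r(x_0)$ there. Moreover, for $x_0\leq x_1\leq x\leq L/2$,
\begin{equation}\label{e-channel}
\Big|\log\frac{r(x)}{r(x_1)}\Big|+\Big|\varphi(x)-\varphi(x_1)-(x-x_1)-\int_{x_1}^x\frac{r^2}{8a}\Big|\leq\frac C{x_1}.
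\end{equation}
\end{lemma}

\pf On $[2,L/2]$ we have $1\leq2x/\pi\leq a$, $\ve\leq1/a$, $|a'|\leq1$ and $|a''|\leq1/a$. As long as $r\leq2$, both $y$ and $y'$ are $O(ra^{-1/2})$. So (\ref{e-graph}) gives
\[
y''+\frac{a'}ay'+y+yy'^2=O(ra^{-5/2}).
\]
Since $(\sqrt a)''=O(a^{-3/2})$ and $y'^2=v'^2/a+O(a^{-2})$, it follows that
\[
v''+v+\frac{vv'^2}{a}=O(ra^{-2}).
\]
In polar form, this reads
\[
\frac{r'}r=\frac{r^2}a\cos\varphi\sin^3\varphi+O(a^{-2}),\qquad
\varphi'=1+\frac{r^2}{8a}(1-\cos4\varphi)+O(a^{-2}).
\]
Consequently,
\[
\Big(\log r-\frac{r^2\sin^4\varphi}{4a}\Big)'=O(a^{-2}),\qquad
\Big(\varphi+\frac{r^2\sin4\varphi}{32a}\Big)'=1+\frac{r^2}{8a}+O(a^{-2}).
\]
All the implied constants are absolute. Integration gives (\ref{e-channel}) as long as $r\leq2$. If we choose $x_0$ with $C/x_0<\log2$, then $r$ never reaches $2$.
\fin

Fix this $x_0$. For $\ve=0$, the limit
\[
R=\lim_{x\to\infty}r(x)
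\]
exists, and we call it the {\it amplitude} of the geodesic. The convergence is uniform. Hence $R$ is a continuous function of the data at $x_0$ on the disc $r(x_0)\leq1$, and $\frac12r(x_0)\leq R\leq2r(x_0)$. For $\ve>0$, put
\begin{equation}\label{e-IT}
\Lambda=\int_{x_0}^{L/2}\frac{dx}a\geq\log\frac{L}{2x_0},\qquad I=r(L/2)^2,\qquad \Theta=\frac8\Lambda\Big(\varphi(L/2)-\frac L2\Big).
\end{equation}

\begin{lemma}\label{lem-limit}
Consider solutions of (\ref{e-graph}) indexed by $\ve\in[0,\ve_0]$ and by a point of a compact convex set $\mathcal K$. Suppose that their data at $x_0$ are jointly continuous and satisfy $0<r(x_0)\leq1$. Choose $\varphi$ continuously. Then $I\to R^2$ and $\Theta\to R^2$ uniformly on $\mathcal K$ as $\ve\to0$, where $R$ is the amplitude of the solution with $\ve=0$.
\end{lemma}

\pf Fix $x_1>x_0$. Continuous dependence on $[x_0,x_1]$ and (\ref{e-channel}) give $|r^2-R^2|\leq C/x_1+o(1)$ on $[x_1,L/2]$, uniformly on $\mathcal K$. Since $\varphi(x_0)$ is bounded, (\ref{e-channel}) also gives
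\[
\Theta=\int_{x_0}^{L/2}r^2\,\frac{dx}{\Lambda a}+O(\Lambda^{-1}).
\]
Here $dx/(\Lambda a)$ is a probability measure whose mass on $[x_0,x_1]$ tends to zero. Let first $\ve\to0$ and then $x_1\to\infty$.
\fin

The next three results concern the limit metric $\rho_0|d\zeta|$. A geodesic descending close to the imaginary axis turns through about a right angle near the origin and enters the channel. We show that this passage is H\"older continuous in both directions.

\begin{lemma}\label{lem-corner}
There are constants $\delta_0\in(0,1)$ and $C_0$ with the following property. Suppose that a geodesic of $\rho_0|d\zeta|$ crosses $y=2$ downward with $x\geq0$, $p\geq0$ and $0<d:=x+p\leq\delta_0$. Then it reaches $x=x_0$ transversally with $0<r(x_0)<1$, and
\begin{equation}\label{e-holder}
C_0^{-1}d^{3/2}\leq R\leq C_0d^{2/3}.
\end{equation}
\end{lemma}

\pf After the crossing, $x$ and $p$ are positive and increasing, so the geodesic avoids the origin. In the coordinate $W=\zeta^2/2=\xi+i\eta$, the metric is $e^{(\xi-|W|)/2}|dW|$. The two axes of the $\zeta$-plane become the line $\eta=0$. A geodesic graph $\eta(\xi)$ satisfies
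\[
\frac{\eta''}{1+\eta'^2}=-\frac{\eta}{2|W|}-\frac{\eta'}2\Big(1-\frac\xi{|W|}\Big).
\]
As long as $|\eta'|\leq1$, this implies
\begin{equation}\label{e-eta}
|\eta''|\leq\frac{|\eta|}{|W|}+2|\eta'| .
\end{equation}

Let $\mu_\pm$ be the value of $|\eta|+|\eta'|$ at $\xi=\pm1$, and suppose that $\mu=\mu_-$ is small. On $[-1,-\mu^{2/3}]$, the function $G=|\eta|+|\xi|^{1/2}|\eta'|$ satisfies $G'\leq3|\xi|^{-1/2}G$ almost everywhere. Hence
\[
|\eta|\leq C\mu,\qquad|\eta'|\leq C\mu^{2/3}
\]
on this interval. On $[-\mu^{2/3},\mu^{2/3}]$ we have $|\eta''|\leq3$, so the same bounds hold with a larger $C$. On $[\mu^{2/3},1]$, the function $G=\xi^{-1/2}|\eta|+|\eta'|$ starts below $C\mu^{2/3}$ and satisfies $G'\leq3\xi^{-1/2}G$. Thus $|\eta'|$ stays below $1$, the graph extends to $\xi=1$, and $\mu_+\leq C\mu_-^{2/3}$. Inequality (\ref{e-eta}) is invariant under $\xi\mapsto-\xi$, so we also have $\mu_-\leq C\mu_+^{2/3}$.

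The transition maps from $\{y=2\}$ to $\{\xi=-1\}$, and from $\{\xi=1\}$ to $\{x=x_0\}$, follow regular geodesic segments of the axes. They are therefore local diffeomorphisms. So $\mu_-$ is comparable to $d$, and $\mu_+$ is comparable to $r(x_0)$ and hence to $R$.
\fin

For $h\geq3$ and $0<\chi<\pi$, let $\gamma_{h,\chi}$ be the geodesic leaving the point $ih$ in the direction $(\sin\chi,-\cos\chi)$. Its backward continuation is the mirror image of $\gamma_{h,\pi-\chi}$ in the imaginary axis.

\begin{lemma}\label{lem-return}
For $\ve=0$, the geodesic $\gamma_{h,\chi}$ reaches $y=2$ transversally. Let $d(h,\chi)$ be the value of $x+p$ at the first crossing. Then:

\ \ (i) $d(h,\chi)\to0$ as $h\to\infty$, uniformly in $\chi$;

\ (ii) $d(h,\chi)\to0$ as $\chi\to0$ or $\chi\to\pi$, locally uniformly in $h$;

(iii) for fixed $h$ and small $\chi$, we have $d(h,\chi)\leq C_h\chi$ and $d(h,\pi-\chi)\geq C_h^{-1}|\log\chi|^{-1/2}$.
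\end{lemma}

\pf We first prove the following claim. If $S\geq2$ and a geodesic starts with $0\leq x\leq1/S$, $y\geq S+1$ and $p>0$, then it reaches $y=2$ transversally with $x+p\leq C/S$.

Since $p$ increases and $\rho_0\geq p$, the geodesic is a graph $y(x)$ defined for all larger $x$. By (\ref{e-angle}), the function $\Phi=\arctan y'+\arg\zeta$ satisfies
\begin{equation}\label{e-Phi}
\Phi'=-y .
\end{equation}
While $y>0$, we have $-\pi/2<\Phi<\pi$. So the geodesic reaches every lower positive height, and it first reaches $y=S$ with $x\leq6/S$. At that point, $p\leq\rho_0\leq2Se^{-S^2/2}$.

For $y\geq2$ we have $(\rho_0^2)_y\leq(y^2e^{-y^2})_y<0$. Thus $q$ decreases, and once the geodesic starts to descend, it keeps descending until $y=2$. The descent starts at height at least $S+1$. By (\ref{e-pq}),
\[
q^2\geq y^2e^{-y^2}-(S+1)^2e^{-(S+1)^2}\geq\tfrac14y^2e^{-y^2}\qquad(2\leq y\leq S).
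\]
Hence $|dp/dy|=xe^{-y^2}/|q|\leq2xy^{-1}e^{-y^2/2}$. Since $x$ increases along the geodesic, integration gives
\[
p\leq2Se^{-S^2/2}+2xy^{-2}e^{-y^2/2},\qquad
\Big|\frac{dx}{dy}\Big|=\frac p{|q|}\leq\frac{4S}{y}e^{(y^2-S^2)/2}+\frac{4x}{y^3}.
\]
The integral of $Sy^{-1}e^{(y^2-S^2)/2}$ over $[2,S]$ is $O(1/S)$. Gronwall's inequality now gives $x\leq C/S$ at $y=2$, and then $p\leq C/S$. This proves the claim.

Taking $S=h-1$ gives the first assertion and (i). As $\chi\to0$, the geodesic approaches the downward axis, and smooth dependence gives $d\leq C_h\chi$, locally uniformly in $h$. As $\chi\to\pi$, it follows the upward axis to any prescribed height, so the claim applies with arbitrarily large $S$. This proves (ii) and the first half of (iii).

Finally, for small $\chi$, let $(x_*,y_*)$ be the highest point of $\gamma_{h,\pi-\chi}$ before it reaches $y=2$. Initially $\Phi=\pi-\chi$, and at the highest point $\Phi<\pi/2$. So (\ref{e-Phi}) gives $x_*y_*\geq1$. We also have $x_*\leq1$ by (ii), and
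\[
\rho_0(x_*,y_*)\geq p\geq he^{-h^2/2}\sin\chi .
\]
Hence $y_*\leq C_h|\log\chi|^{1/2}$, and $d\geq x_*\geq1/y_*$ completes the proof.
\fin

Fix $h_1\geq3$ such that $d(h,\chi)\leq\delta_0$ for all $h\geq h_1$ and all $\chi$. By Lemma \ref{lem-corner}, the amplitude $R(h,\chi)$ of $\gamma_{h,\chi}$ is positive and continuous on $[h_1,\infty)\times(0,\pi)$. Put
\[
R^+(h,\chi)=R(h,\chi),\qquad R^-(h,\chi)=R(h,\pi-\chi).
\]
These are the amplitudes of one geodesic on the right and on the left of the junction. The next result says that they can be adjusted independently.

\begin{proposition}\label{prop-degree}
For every sufficiently small $R_*>0$, there is a rectangle $Q=[h_1,h_2]\times[\chi_0,\pi-\chi_0]$ such that the map
\[
\big((R^-)^2-R_*^2,\ (R^+)^2-R_*^2\big):Q\to\R^2
\]
has no zero on $\partial Q$ and has degree $\pm1$ at the origin.
\end{proposition}

\pf By Lemma \ref{lem-return}(iii) and (\ref{e-holder}), for small $\chi$ we have
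\[
R(h_1,\chi)\leq C\chi^{2/3},\qquad R(h_1,\pi-\chi)\geq C^{-1}|\log\chi|^{-3/4}.
\]
So there is $\chi_1\in(0,\pi/2)$ such that $R(h_1,\chi)<R(h_1,\pi-\chi)$ for $0<\chi\leq\chi_1$. Let $R_*$ be smaller than the minimum of $R(h_1,\cdot)$ on $[\chi_1,\pi-\chi_1]$. By Lemma \ref{lem-return}(i) and (\ref{e-holder}), choose $h_2>h_1$ with $R(h_2,\cdot)<R_*$. By Lemma \ref{lem-return}(ii), choose $\chi_0\in(0,\chi_1)$ such that $R(h,\chi_0)<R_*$ and $R(h,\pi-\chi_0)<R_*$ for $h_1\leq h\leq h_2$.

Divide the side $h=h_1$ into three arcs at $\chi_1$ and $\pi-\chi_1$, and regard the other three sides as a fourth arc. On these four consecutive arcs we have, respectively,
\[
R^->R^+,\qquad (R^-)^2+(R^+)^2>2R_*^2,\qquad R^-<R^+,\qquad (R^-)^2+(R^+)^2<2R_*^2 .
\]
Their images thus lie in four open half-planes, each obtained from the previous one by the same quarter turn about the origin. Hence the image of $\partial Q$ has winding number $\pm1$.
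\fin

The last estimate concerns the rays from infinity. Let $\ve>0$, and let $\gamma^\infty_u$ be the ray from $y=+\infty$ that is asymptotic to the line $x=u$.

\begin{lemma}\label{lem-infty}
Let $0<d_1<d_2\leq1$ and $K=\{(x,p):d_1\leq x\leq d_2,\ 0\leq p\leq x\}$. There is an interval $[u_1,u_2]\subset(0,1]$ with the following properties. For $u\in[u_1,u_2]$, the ray $\gamma_u^\infty$ descends to $y=2$ with $x$ increasing, and along this arc
\begin{equation}\label{e-tail}
0<p\leq a\sqrt E .
\end{equation}
Its data $(x(u),p(u))$ at $y=2$ form a continuous path in $K$, with $x(u_1)=d_1$ and $x(u_2)=d_2$.
\end{lemma}

\pf Since $\ve\leq1/2$, for $y\geq2$ we have $\tanh\ve y>\ve$, and therefore
\[
(\log\rho)_y\leq\ve\coth\ve y-\ve^{-1}\tanh\ve y<0 .
\]
At the initial end, $\rho\to0$ and so $p,q\to0$. Hence $q$ is negative and decreasing. As $\rho$ is bounded, the ray reaches $y=2$ transversally. By Lemma \ref{lem-ray}, the data $(x(u),p(u))$ are continuous in $u$, and so is the supremum $m(u)$ of $x$ on this arc.

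By symmetry, $x(0)=m(0)=0$ and $x(L/2)=L/2$. Let $u_2$ be the first positive $u$ with $x(u)=d_2$, and let $u_1$ be the last $u<u_2$ with $x(u)=d_1$. If $0<u\leq u_2$ and $m(u)<L/2$, then $p>0$ on the arc, so $m(u)=x(u)\leq d_2$. Thus $m$ omits the interval $(d_2,L/2)$ on $[0,u_2]$, and by continuity $m\leq d_2$ there.

Finally, $E(y)$ increases along the arc. Hence (\ref{e-pq}) gives $p^2=\int2aa'E\,dx\leq a^2E\leq x^2$.
\fin

\section{Minimal Legendrian spheres in Sasaki space forms}

\noindent\textbf{Proof of Theorem A:} {\it Step 1: three families of geodesics.} Let $\gamma_\beta^0$ be the ray from $0$ with angle $\beta$. For $\beta=0$ it is the real axis. Consider first $\ve=0$. By continuity, there is $\beta_2\in(0,\pi/2)$ such that, for $0\leq\beta\leq\beta_2$, the ray reaches $x=x_0$ as a graph with $r(x_0)<1$. Its amplitude $R(\beta)$ is continuous and vanishes only at $\beta=0$.

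Put $d_2=\delta_0/2$. Fix $R_*>0$ so small that Proposition \ref{prop-degree} applies and
\[
R_*<R(\beta_2),\qquad R_*<C_0^{-1}d_2^{3/2}.
\]
Let $Q$ be the resulting rectangle. Choose $\beta_1\in(0,\beta_2)$ with $R(\beta_1)<R_*$, and choose $d_1\in(0,d_2)$ with $C_0(2d_1)^{2/3}<R_*$. Let $K$ be as in Lemma \ref{lem-infty}. By (\ref{e-holder}), the amplitude is less than $R_*$ on the side $x=d_1$ of $K$ and greater than $R_*$ on the side $x=d_2$.

By compactness, there is $\nu>0$ such that $|R^2-R_*^2|>\nu$ at $\beta_1$, at $\beta_2$ and on these two sides of $K$, and such that
\[
\max_\pm|(R^\pm)^2-R_*^2|>\nu\quad\text{on }\partial Q .
\]
None of these choices depends on $k$ or $j$.

For small $\ve\geq0$, we now have three families of geodesics with compact convex parameter sets:
\begin{itemize}
\item the rays $\gamma^0_\beta$, for $\beta\in[\beta_1,\beta_2]$;
\item the geodesics $\gamma_{h,\chi}$, for $(h,\chi)\in Q$;
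\item the geodesics leaving $y=2$ downward with data $(x,p)\in K$.
\end{itemize}
After their initial points, they avoid the origin and have $p>0$ up to $x=x_0$. By continuous dependence and Lemma \ref{lem-ray}, each family satisfies the hypotheses of Lemma \ref{lem-limit}. So for all large $k$, these geodesics extend as graphs to $x=L/2$, and
\begin{equation}\label{e-close}
|I-R^2|<\nu/4,\qquad|\Theta-R^2|<\nu/4
\end{equation}
on all three parameter sets. The set
\[
\mathcal T=\Big\{\lambda\in\R:\ |\lambda-R_*^2|\leq\frac\nu2,\quad L+\frac{\Lambda\lambda}4\in2\pi\Z\Big\}
\]
is the intersection of a fixed interval with an arithmetic progression of step $8\pi/\Lambda$. By (\ref{e-IT}), it has at least two elements for large $k$. We choose $n_0$ so that this and (\ref{e-close}) hold whenever $2k-1\geq n_0$.

\vspace{.1in}

{\it Step 2: matching.} Fix such a $k$, an integer $j\geq1$ and a word $(\lambda_1,\dots,\lambda_j)\in\mathcal T^j$. Let $[u_1,u_2]$ be given by Lemma \ref{lem-infty}. A point of the $2j$-dimensional box
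\[
\mathcal D=[\beta_1,\beta_2]\times Q^{j-1}\times[u_1,u_2]
\]
determines $j+1$ geodesic graphs, as follows.
\begin{itemize}
\item Piece $0$ is $\gamma_\beta^0$, over $0<x\leq L/2$.
\item For $0<l<j$, piece $l$ is $\gamma_{h_l,\chi_l}$ together with its backward continuation, translated by $lL$. It lies over $|x-lL|\leq L/2$.
\item Piece $j$ is the image of $\gamma_u^\infty$ under $x\mapsto jL-x$. It lies over $jL-L/2\leq x<jL-u$.
\end{itemize}
After a translation or a reflection, each right or left half of a piece belongs to one of the three families. For piece $j$, the parameter is $(x(u),p(u))\in K$. Write $I_l^\pm,\Theta_l^\pm,R_l^\pm$ for the corresponding values, with $+$ for the right half. These are continuous functions on $\mathcal D$.

Pieces $l-1$ and $l$ have the same height and slope at $x=lL-L/2$ exactly when their two values of $re^{i\varphi}$ at $L/2$ are complex conjugate. By (\ref{e-IT}) and the definition of $\mathcal T$, this holds if
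\begin{equation}\label{e-match}
I_{l-1}^+=I_l^-,\qquad \Theta_{l-1}^++\Theta_l^-=2\lambda_l\qquad(1\leq l\leq j).
\end{equation}
These equations are equivalent to $G=0$, where $G:\mathcal D\to\R^{2j}$ has the components
\[
G_l^\pm=\tfrac12(\Theta_{l-1}^++\Theta_l^-)\pm\tfrac12(I_{l-1}^+-I_l^-)-\lambda_l .
\]
Compare $G$ with the map $\hat G$ whose components are
\[
\hat G_l^+=(R_{l-1}^+)^2-R_*^2,\qquad \hat G_l^-=(R_l^-)^2-R_*^2 .
\]
By (\ref{e-close}), we have $|G-\hat G|_\infty<\nu$ on $\mathcal D$. By the choice of $\nu$, we have $|\hat G|_\infty>\nu$ on $\partial\mathcal D$. So $G$ and $\hat G$ have the same Brouwer degree at the origin.

The map $\hat G$ is a product of maps on the factors of $\mathcal D$. The maps on the two intervals change sign between the endpoints. The map on each copy of $Q$ has degree $\pm1$ by Proposition \ref{prop-degree}. Hence the degree is $\pm1$, and $G$ has a zero.

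At a zero of $G$, the pieces form a single geodesic graph over $0<x<jL-u$. It crosses each line $x=lL$, $0<l<j$, at height $h_l>0$, so it avoids $L\Z$. It is therefore a connection.

The angle $\beta$ determines this connection. The connection determines the point of $\mathcal D$, and then (\ref{e-match}) determines the word. So different words give different angles $\beta\in(0,\pi/2)$. By Propositions \ref{prop-embed} and \ref{prop-distinct}, we obtain at least $2^j$ pairwise non-isometric embedded minimal Legendrian spheres, none of which is homogeneous.

\vspace{.1in}

{\it Step 3: volume.} From now on, all constants are independent of $k$ and $j$. The connection consists of $2j$ halves, which we place in the strip $0\leq x\leq L/2$. We call the arc of $\gamma_u^\infty$ described in Lemma \ref{lem-infty} the {\it tail}.

On the tail, $x$ and $y$ are monotone, $x\leq1$, and $\rho\leq2b\sqrt E$. The function $b\sqrt E$ is decreasing for $y\geq2$ and is uniformly bounded there, and $\int_0^\infty b\sqrt E\,dy=k/(k-1)$. So the tail has bounded length. The other parts with $x\leq x_0$ have bounded length by compactness.

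On $[x_0,L/2]$ we have $y^2+y'^2=O(1/a)$, so $\rho\sqrt{1+y'^2}=a+O(1)$. Since $\int_0^{L/2}a\,dx=k$, each half has length $k+O(\sqrt k)$. The volume estimate in (\ref{e-A}) now follows from (\ref{e-vol}).

\vspace{.1in}

{\it Step 4: curvature.} By Lemma \ref{lem-B}, it suffices to show that
\begin{equation}\label{e-three}
|\psi'|\leq C,\qquad|\psi'\tanh\ve y|\leq C\ve,\qquad|\kappa_\pm|\leq C/\ve .
\end{equation}
We have $|\psi'|=2\cosh(\ve y)\,|p|/\rho$. Outside the tail, $|y|\leq C$, which gives the first two bounds. On the tail, (\ref{e-tail}) gives $|p|/\rho\leq a/b\leq1/b$. Hence $|\psi'|\leq2\ve\coth\ve y\leq2$, and the first two bounds hold there too.

Outside a fixed initial segment of the ray from $0$, the distance from the connection to $L\Z$ has a uniform positive lower bound. There (\ref{e-pm}) gives $|z_1\pm z_2|\geq\ve/C$, and so $|\kappa_\pm|\leq\sqrt2/|z_1\pm z_2|\leq C/\ve$.

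On the initial segment, $|z_1+z_2|\geq1$, so $\kappa_+$ is bounded. Moreover,
\[
\arg(z_1-z_2)=\alpha+\arg\sin(\ve\zeta/2)-\pi/2 .
\]
By Lemma \ref{lem-ray}, this function has uniformly bounded derivative with respect to $s$. Since $ds/dt\leq C/\ve$ on that segment, we get $|\kappa_-|\leq C/\ve$. This proves (\ref{e-three}). Thus $|{\bf B}|^2\leq Cn$ for $0<t<T$, and by continuity on all of $M$.
\fin

\noindent\textbf{Proof of Corollary \ref{cor-Sasaki}:} Let $(\phi,\xi,\eta,\bar g)$ be the standard Sasaki structure on $\Sp^{2n+1}$. For $c>-3$, the space $N^{2n+1}(c)$ is $\Sp^{2n+1}$ with contact form $\mu\eta$ and metric $\mu\bar g+\mu(\mu-1)\eta\otimes\eta$, where $\mu=4/(c+3)$ (\cite{Ta}). The two Levi-Civita connections differ by a constant multiple of $\eta(X)\phi Y+\eta(Y)\phi X$. This tensor vanishes on vectors tangent to a Legendrian submanifold. So the spheres of Theorem A remain minimal and Legendrian, and their metrics are all multiplied by $\mu$. Since $j$ is arbitrary, they represent infinitely many isometry classes.
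\fin

\section{Minimal Lagrangian submanifolds in complex space forms}

\noindent\textbf{Proof of Theorem B:} Let $F$ be one of the embeddings constructed above. Its composition with the Hopf projection is a minimal Lagrangian immersion into $\mathbb{CP}^n(4)$, with the same induced metric and the same $|{\bf B}|$ (see \cite{CLU}). By (\ref{e-F}), we have $F(-X)=-F(X)$. So this immersion descends to $\mathbb{RP}^n$, and the resulting immersion has volume $\frac12\Vol(M)$. We may assume that $n_0>4C^2$. Then (\ref{e-A}) gives $\Vol(M)\geq\frac12jn\Vol(\Sp^n)$, which tends to infinity with $j$.
\fin

\noindent\textbf{Proof of Theorem C:} The proof of Proposition \ref{prop-embed} shows that the cone over $M$ is special Lagrangian. It is smooth and embedded away from the origin. Its density at the origin is $\Vol(M)/\Vol(\Sp^n)\geq jn/2$.

For $n\geq2$, any two smooth embeddings of $\Sp^n$ into $\Sp^{2n+1}$ are isotopic (\cite{Hae}). By isotopy extension, there is a diffeomorphism $\Psi$ of $\Sp^{2n+1}$ with $\Psi(M)=\Sp^{2n+1}\cap\R^{n+1}$. The map $Z\mapsto|Z|\Psi(Z/|Z|)$ and its inverse have bounded derivatives away from the origin. It is therefore a bi-Lipschitz homeomorphism of $\C^{n+1}$, and it maps the cone onto $\R^{n+1}$.
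\fin

\end{document}
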